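\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pfl}{\mathrm{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tm}{\mathbf{t}}
\newcommand{\vt}{\mathbf{v}}

\title{Transition and Restivo--Salemi Properties for $\alpha$-Power Free Languages with $\alpha\geq 2$, and with $\alpha<2$ over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restivo and Salemi asked in 1985 when two power free words $u,v$ can be joined into a power free word $uwv$. Shur conjectured in 2009 that if $u$ and $v$ occur in bi-infinite power free words, then so does some word $uwv$.

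Let $\pfl_{k,\alpha}$ be the language of $\alpha$-power free words over $k$ letters. Suppose that $\alpha\geq2$ and $k\geq 2$, or that $1<\alpha<2$ and $k\geq\lfloor 1/(\alpha-1)\rfloor+12$. We prove Shur's conjecture for $\pfl_{k,\alpha}$, and we prove that every right extendable word of $\pfl_{k,\alpha}$ can be joined to every left extendable one. This includes the ternary square free words. For each $\alpha<2$ at most ten alphabet sizes remain open.
\end{abstract}

\section{Introduction}
The \emph{exponent} of a finite word is its length divided by its least period. Given a real number $\alpha>1$, a word is \emph{$\alpha$-power free} if all its factors have exponent less than $\alpha$, and \emph{$\alpha^+$-power free} if they have exponent at most $\alpha$. We let $\alpha$ stand for a number or a ``number with $+$'', with the order $\beta<\beta^+<\gamma$ for real $\beta<\gamma$. Let $\pfl_{k,\alpha}$ be the set of finite $\alpha$-power free words over an alphabet $\Sigma_k$ with $k$ letters.

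Restivo and Salemi \cite{RS} posed five problems on ternary square free and binary overlap free words, which make sense for every $\pfl_{k,\alpha}$. Problem 4 is to decide, given $u$ and $v$, whether $uwv\in\pfl_{k,\alpha}$ for some \emph{transition word} $w$. Problem 5 is to find $w$.

A finite word is \emph{right extendable}, \emph{left extendable}, or \emph{extendable} if it is, respectively, a prefix of a right infinite, a suffix of a left infinite, or a factor of a bi-infinite $\alpha$-power free word over $\Sigma_k$. We study two properties of $\pfl_{k,\alpha}$.
\begin{itemize}
\item \emph{Transition property}: if $u$ is right extendable and $v$ is left extendable, then $uwv\in\pfl_{k,\alpha}$ for some $w$.
\item \emph{Restivo--Salemi property}: if $u$ and $v$ are extendable, then $uwv$ is extendable for some $w$.
\end{itemize}
Shur \cite{Sh} conjectured that every power free language has the second property; see also \cite{SS,BR}. It says that the corresponding shift space is topologically transitive \cite{Cl}.

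Problems 4 and 5 have long been solved for binary overlap free words; see the account in \cite{PS}. Petrova and Shur \cite{PS} proved the transition property for $\alpha=3$. Rukavicka \cite{R20} proved it for rational $\alpha\geq2$ and $k\geq3$, except for the ternary square free case $(k,\alpha)=(3,2)$. The Restivo--Salemi property is known for $k=2$ and $2^+\leq\alpha\leq\frac73$, where the extendable words are the Thue--Morse factors \cite{SS}, and for $k\geq3$ and rational $\alpha\geq5$ \cite{R23}. We know of no earlier result on either property for an infinite language with $\alpha<2$.

\begin{definition}
For real $1<\alpha<2$ let $n(\alpha)=\lfloor 1/(\alpha-1)\rfloor$ and $n(\alpha^+)=\lceil 1/(\alpha-1)\rceil-1$. Let
\[
\Omega=\{(k,\alpha)\mid \alpha\geq2,\ k\geq2\}\ \cup\ \{(k,\alpha)\mid \alpha<2,\ k\geq n(\alpha)+12\},
\]
where $\alpha$ is a real number or a real number with $+$.
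\end{definition}

We show that $\pfl_{k,\alpha}$ has both properties whenever $(k,\alpha)\in\Omega$. The proofs need no computer search.

We outline the constructions. For $\alpha\geq2$ we cut an infinite word at a short \emph{marker} and continue with a standard word that avoids markers. If this creates a forbidden power, then some earlier marker was followed by a longer piece of the standard word. This idea comes from \cite{R20}, where the marker is a letter. The binary markers, the factorization of a word at its markers, the insertion of a marker into an image of the Thue--Morse morphism, and the use of the sparsity of near powers come from \cite{PS}. We add two things. The first is a continuation of the marker $010$ that forces its own left context, which settles ternary squares. The second is a minimal choice of two cuts, which treats both ends of a bi-infinite word at once.

For $\alpha<2$ we extend words by the counting method of Rosenfeld \cite{Ro}, started at a position where few powers are close to completion. We steer the two words so that they run through three classes of letters in opposite cyclic orders. Then they have no common factor of length two near the point where they meet.

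We do not prove the whole conjecture. For $\alpha<2$, any $n(\alpha)+1$ consecutive letters of an $\alpha$-power free word are distinct, so $\pfl_{k,\alpha}$ is finite when $k\leq n(\alpha)+1$. The cases left open are $\alpha<2$ and $n(\alpha)+2\leq k\leq n(\alpha)+11$. They include Dejean's threshold languages with $k\geq3$.

\section{Preliminaries}
Positions in a word are consecutive integers. We write $Z[i..j]$ for the factor of $Z$ in positions $i,\dots,j$, and $Z^R$ for the reversal of $Z$. Right infinite words start at position $0$. In arithmetic expressions $\alpha$ means the underlying real number.

Let $f(p)=\lceil\alpha p\rceil$ if $\alpha$ is a number, let $f(p)=\lfloor\alpha p\rfloor+1$ if it is a number with $+$, and let $e(p)=f(p)-p$. A \emph{violation} with period $p$ in $Z$ is an interval $R=[i..j]$ of length $f(p)$ such that $Z[i..j]$ has period $p$. Thus the intervals
\[
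I(R)=[i..j-p]\quad\mbox{and}\quad J(R)=[i+p..j]
\]
carry the same word, of length $e(p)$. A word is $\alpha$-power free exactly when it has no violation.

Let $\mu(0)=01$ and $\mu(1)=10$. Let $\tm=0110100110010110\cdots$ be the Thue--Morse word and $\bar\tm$ its complement. Let $\vt=012021012102\cdots$ be the fixed point of $\theta\colon 0\mapsto012$, $1\mapsto02$, $2\mapsto1$. We use the following classical facts; see \cite{Lo}.
\begin{itemize}
\item Both $\tm$ and $\vt$ are uniformly recurrent, and their sets of factors are closed under reversal.
\item The word $\tm$ is overlap free, and its set of factors is closed under complement. It avoids $000$, $01010$ and $00100$. The factors $00$ and $11$ start only at odd positions, and each factor of length $4$ starts only at positions of one parity.
\item The word $\vt$ is square free. It contains $020$, $101$, $121$, $202$, and it avoids $010$.
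\end{itemize}

\section{Power Free Languages with $\alpha\geq2$}
In this section $f(p)\geq2p$. The next definition fixes the markers and the standard continuations. It covers every infinite language except the binary ones with $\alpha\leq\frac73$, which are treated in Lemma \ref{small}.

\begin{definition}
A \emph{system} consists of a language $\T$, a set of \emph{markers}, and two words $h_M,g_M$ for each marker $M$, chosen in one of the following ways.
\begin{enumerate}
\item[(A)] Let $k\geq3$ and $(k,\alpha)\neq(3,2)$. The only marker is a letter $x$, with $h_x=x$ and $g_x$ empty. The language $\T$ is the set of factors of $\tm$ if $\alpha>2$ and of $\vt$ if $\alpha=2$, written in any letters other than $x$.
\item[(B)] Let $(k,\alpha)=(3,2)$. The only marker is $M=010$, with $h_M=010$ and $g_M=2101202102$, and $\T$ is the set of factors of $\vt$. The letters may be permuted.
\item[(C)] Let $k=2$ and $\alpha>\frac73$. The language $\T$ is the set of factors of $\tm$. The markers are those of the words $000$, $01010$, $00100$ and their complements that are $\alpha$-power free. For these three words $(h_M,g_M)$ is, respectively,
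\[(0,\,001),\qquad(0,\,1010011),\qquad(00,\,10011010),\]
and for the complements we take the complements.
\end{enumerate}
Let $P_M=h_Mg_M$. An \emph{exit word} for $M$ is a right infinite word $h_Ms$ such that $s$ begins with $g_M$ and all factors of $s$ are in $\T$.
\end{definition}

The markers of a system are palindromes of length at most $5$. None of them is in $\T$ or is a factor of another. The word $P_M$ begins with $M$, and $|P_M|\leq13$. We have $g_M\in\T$; in (B) it is a suffix of $\theta^5(0)$. Since $\T$ comes from an aperiodic uniformly recurrent word, each marker has uncountably many exit words.

System (B) rests on two facts about ternary square free words.
\begin{enumerate}
\item[(F1)] A letter preceding $10210$ is $0$, because $11$ and $210210$ are squares.
\item[(F2)] Two letters preceding $0210120210$ are $01$. Indeed, the nearer letter is not $0$. If it were $2$, then the other letter would produce $22$, $0202$ or $(120210)^2$. So it is $1$, and (F1) applies.
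\end{enumerate}

The first lemma gives the basic properties of exit words.
\begin{lemma}\label{exit}
Every exit word is $\alpha$-power free and contains exactly one occurrence of a marker. The word $D_M$, formed by the last letter of $h_M$ followed by $g_M$, is not in $\T$.
\end{lemma}
\begin{proof}
Let $y=h_Ms$ be an exit word. A marker or a violation in $y$ must start in $h_M$. The claim on markers is then read off from $P_M$. In (A) the other claims are clear.

In (B), the words $10210$ and $0210120210$ are not in $\T$, by (F1) and (F2). Hence $D_M\notin\T$. Consider a square with period $p$ in $y=0102101202102\cdots$. If it starts at position $0$, $1$ or $2$, then $p<3$, $p<5$ or $p<10$, respectively. Otherwise it would repeat $010$, $10210$ or $0210120210$ inside $s$. The displayed prefix excludes all these cases except position $2$ with $p=9$. In that case $y[8..13]=021021$, which is impossible in $s$.

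In (C), the words $D_{000}$ and $D_{01010}$ contain markers. An occurrence of $D_{00100}=0\,10\,01\,10\,10$ in $\tm=\mu(\tm)$ would give an occurrence of $11011$. As $s$ is overlap free, a violation with period $p$ satisfies $f(p)\leq2p+|h_M|$.

If $000$ is a marker then $f(p)>3p$, so its exit words have no violation. If $01010$ is a marker then $f(p)>\frac52p$, which leaves only $p=1$, and its exit words begin with $01$. For $M=00100$, the bound $f(p)>\frac73p$ gives $p\leq5$. The prefix $0010011010$ shows that a factor with period $p\leq5$ starting at position $0$ or $1$ has length at most $2p$.
\end{proof}

The next lemma says that a violation running into an exit word copies the marker to the left, together with everything after it.
\begin{lemma}\label{copy}
Let $R=[i..j]$ be a shortest violation in a word $Z$, and let $p$ be its period. Suppose that a marker $M$ occurs at position $N$, that this occurrence is not contained in $I(R)$, that $i<N$ and $j\geq N+|M|$, and that one of the words $Z[N..j]$, $P_M$ is a prefix of the other. Then
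\[Z[N-p..j-p]=Z[N..j],\]
except possibly in the following cases.
\begin{enumerate}
\item[(a)] The system is (C), $f(3)=8$, $j=N+5$, and $Z[i..j]$ is $01001001$ or its complement.
\item[(b)] The system is (B), $N-p$ is not a position of $Z$, and $i\leq N-p+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim is clear if $N-p\geq i$, so let $N-p<i$. The word $Z[N..j]$ has period $p$. Write its length as $p+\beta$. Then
\[f(p)-2p+1\leq\beta<|M|,\]
where the second inequality holds because the marker is not in $I(R)$. In (A) this is impossible.

In (B) we have $\beta=i+p-N\in\{1,2\}$. Write $Z[i..j]=xx$. The second $x$ starts at $N+\beta$, and the first ends with the first $\beta$ letters of $010$.

If $\beta=1$, then $p\geq3$, and $x$ ends with $0$ and agrees with $10210\cdots$. So $x$ begins with $10210$. If $\beta=2$, then $x$ ends with $01$ and agrees with $0210120210\cdots$. The case $x=02101$ is impossible, since $xx$ would contain the shorter square $1010$. So $x$ begins with $0210120210$.

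The squares used to prove (F1), respectively (F2), are shorter than $xx$, so they do not occur in $Z$. Hence the $\beta$ letters before position $i$, if they exist, are the first $\beta$ letters of $010$. This gives the claim or (b).

In (C) we distinguish the markers, up to complement.
\begin{itemize}
\item If $M=000$, then $\beta\geq p+2\geq|M|$, which is impossible.
\item If $M=01010$, then $\frac p2+1<\beta\leq4$, so $p\leq5$. The longest prefixes of $01010011$ with periods $1,\dots,5$ have lengths $1,5,3,5,7$. Since $p+\beta\geq6$, we get $p=5$ and $\beta\leq2$, which is impossible.
\item If $M=00100$, then $\frac p3+1<\beta\leq4$. So $p\leq8$, and $00$ occurs in $0010011010$ at position $p$. This forces $p=3$, $\beta=3$ and $f(3)=8$, which is case (a).\qedhere
\end{itemize}
\end{proof}

The next proposition removes all but finitely many markers from an infinite word while keeping a given factor.
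\begin{proposition}\label{cut}
Let $z$ be an $\alpha$-power free word that is bi-infinite with a factor $u$, or right infinite with a prefix $u$. For each marker $M$ fix exit words $y_M$ and $y'_M$. The following changes can be made so that the result is $\alpha$-power free and still has the factor (respectively, prefix) $u$.
\begin{itemize}
\item If $z$ has infinitely many markers on the right, a suffix beginning with some marker $M$ is replaced by $y_M$.
\item If $z$ has infinitely many markers on the left, a prefix ending with some marker $M$ is replaced by $(y'_M)^R$.
\end{itemize}
\end{proposition}
\begin{proof}
By symmetry we may suppose that there are infinitely many markers on the right. Number the occurrences of markers from left to right by consecutive integers, called \emph{sites}. For a site $b$ with marker $M$, let $\nu_b$ be its starting position. Let its \emph{weight} $\rho(b)$ be the length of the longest common prefix of $z[\nu_b..\infty]$ and $y_M$. Let $\gamma_b$ be the factor of $z$ from the start of site $b$ to the end of site $b+1$. By Lemma \ref{exit}, $\rho(b)<|\gamma_b|$, so $\gamma_b$ determines $\rho(b)$.

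We say that $q\geq1$ \emph{blocks} $b$ if
\[\rho(b-q)>\rho(b)\quad\mbox{and}\quad\gamma_c=\gamma_{c-q}\ \mbox{ for all }c\mbox{ with }b-q+5\leq c<b.\]

\smallskip\noindent\emph{Step 1. If the weights $\rho(b)$ are bounded as $b\to+\infty$, then for every large $K$ some $b\in[K..3K]$ is blocked by no $q\leq6K$.}

Let $\varepsilon=1/(2\alpha+2)$ and let $Q$ be large. Suppose that $b<b'\leq b+\varepsilon Q$, and that $b$ and $b'$ are blocked by $q,q'\in[Q,(1+\varepsilon)Q]$. If $q=q'$, then $\gamma_b=\gamma_{b-q}$, contrary to $\rho(b-q)>\rho(b)$. Otherwise $\gamma_{c-q}=\gamma_{c-q'}$ for at least $Q/2$ consecutive $c$, and $0<|q-q'|\leq\varepsilon Q$. Then $z$ has a factor with exponent at least $\alpha+1$, which is also impossible.

Summing over a geometric sequence of such ranges, we find that only $O(K/Q+\log K)$ sites of $[K..3K]$ are blocked by some $q\in[Q..6K]$. The implied constant depends only on $\alpha$.

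Suppose that the claim fails for infinitely many $K$. Pass to a subsequence along which the proportion of each weight in $[K..3K]$ converges. Let $\omega$ be the largest weight with a positive limit. For fixed $Q$, only $o(K)$ sites of weight $\omega$ are blocked by some $q<Q$, because each is within distance $Q$ of a heavier site. So the limit for $\omega$ is $O(1/Q)$ for all large $Q$. This is a contradiction.

\smallskip\noindent\emph{Step 2. A violation blocks the site of the cut.}

Let $a,b$ be sites with $b\geq a+2$. Form $Z$ by making the right replacement at $b$ and the left replacement at $a$. If $a$ is the first site, we leave the left side unchanged. The markers of $Z$ are exactly the sites $a,\dots,b$. Let $R=[i..j]$ be a shortest violation in $Z$, with period $p$, and suppose that $j\geq\nu_b+\rho(b)$.

By Lemma \ref{exit}, $i<\nu_b$ and site $b$ is not contained in $I(R)$. So Lemma \ref{copy} applies with $N=\nu_b$. In case (a), $z$ would have $001000$ or its complement at $\nu_b$, although $f(3)=8$ forbids cubes. In case (b), the first half of the square would contain site $a+1$, while the second half contains no marker. Hence
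\begin{equation}\label{eq:copy}
Z[\nu_b-p..j-p]=Z[\nu_b..j].
\end{equation}
So $\nu_b-p=\nu_{b-q}$ for some $q\leq b-a$. The first $\rho(b)+1$ letters of the left side of \eqref{eq:copy} lie where $Z$ agrees with $z$, so $\rho(b-q)>\rho(b)$.

The left side of \eqref{eq:copy} contains only one marker, so $j-p$ precedes the last position of site $b-q+1$. Therefore every site $c$ with $b-q+5\leq c\leq b$ starts after $j-p$ and lies in $J(R)$. Shifting by $p$ gives $\gamma_c=\gamma_{c-q}$ for these $c<b$. Thus $q$ blocks $b$.

\smallskip
We are free to lengthen $u$ inside $z$. So let $|u|\geq15$, and let $u$ end with a marker and contain at least three markers. Call a pair $(a,b)$ \emph{right safe} if $\rho(b)>|u|$ or no $q\leq b-a$ blocks $b$. In an occurrence of $u$, every site except the last has weight less than $|u|$.

\smallskip\noindent\emph{Step 3. The case where $z$ has a first site $a$.}

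We may suppose that the occurrence of $u$ contains site $a$. Take the least $b$, not before the last site of this occurrence, such that $(a,b)$ is right safe. It exists by Step 1. If $Z$ has a violation, then Step 2 gives $\rho(b-q)>\rho(b)>|u|$. So $b-q$ is a smaller choice, which is a contradiction.

\smallskip\noindent\emph{Step 4. The case of infinitely many markers on both sides.}

We may suppose that $u$ begins with a marker and satisfies the following condition and its mirror image.
\begin{itemize}
\item[$(*)$] If some $P_M$ starts in $z$ to the left of some occurrence of $u$, then $u$ begins with $P_{M'}$ for some marker $M'$.
\end{itemize}
Indeed, if the premise holds, we extend that occurrence leftwards to the start of $P_M$. If it fails, it fails for all extensions of $u$. Then we do the same on the right.

Define \emph{left safe} symmetrically, using the words $y'_M$. Call $(a,b)$ a \emph{window} if it is left and right safe and an occurrence of $u$ lies between the start of site $a$ and the end of site $b$. Windows exist. On each side of an occurrence of $u$, we take a site heavier than $|u|$ if there is one. Otherwise we use Step 1, with the same large $K$ for both sides.

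Take a window with $b-a$ minimal, and let its occurrence of $u$ start at position $s$. Suppose that $Z$ has a violation. A shortest one, $R=[i..j]$, leaves the part where $Z$ agrees with $z$, say on the right. Step 2 gives $\rho(b-q)>\rho(b)>|u|$, so $(a,b-q)$ is right safe. It is left safe because $(a,b)$ is. We show that it contains an occurrence of $u$, contrary to minimality.

This is clear if $\nu_{b-q}\geq s$, as the site $b-q$ is too heavy to precede the last site of the occurrence. So let $\nu_{b-q}<s$. Since $\rho(b-q)>13$, some $P_M$ starts at $\nu_{b-q}$. By $(*)$, $u$ begins with some $P_{M'}$.

The marker at $s$ is not contained in $I(R)$, because the left side of \eqref{eq:copy} contains only one marker. Also $p>|u|-5\geq10$, and hence $i\leq j-2p+1<s$. Lemma \ref{copy} with $N=s$ shows that $u$ occurs in $Z$ at $s-p$. This occurrence begins with a marker and ends no later than site $b-q$. So it lies between sites $a$ and $b-q$.
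\end{proof}

A binary word may have no markers far to the right. The next lemma shows that we can then insert one.
\begin{lemma}\label{insert}
In system (C), let $z$ be a right infinite or bi-infinite $\alpha$-power free word with finitely many markers. For $M\in\{00100,11011\}$ let $y_M$ be an exit word that is not a suffix of $z$. Then there are arbitrarily large $N$ such that replacing $z[N..\infty]$ by one of the two words $y_M$ gives an $\alpha$-power free word.
\end{lemma}
\begin{proof}
Two consecutive occurrences of $00$ or $11$ at odd distance form $00(10)^c0$ or its complement, and this word contains a marker. So some suffix of $z$ is $\mu(z')$, where $z'$ is $\alpha$-power free and avoids $000$ and $111$. Long periodic factors are excluded, so in $z'$ a run of length $1$ followed by a run of length $2$ occurs with bounded gaps. Hence the positions $N$ such that $z[N-2..N+3]$ is $110010$ or its complement have bounded gaps far to the right. Call them \emph{candidates}.

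Take a large candidate $N$, say with $110010$, and replace $z[N..\infty]$ by $y=y_{00100}$. The resulting word $Z$ has one new marker, at $N$. Suppose that $R=[i..j]$ is a shortest violation in $Z$, with period $p$. Then $i<N$ and $j\geq N+4$, and the new marker is not in $I(R)$.

There is a marker at $N-p$. If $j>N+4$, this follows from Lemma \ref{copy}, where (a) is excluded by $Z[N-2..N-1]=11$. If $j=N+4$, then $R$ ends with $100100$, so $p\geq3$ and $e(p)\geq5$, and the new marker lies in $J(R)$.

Thus $N'=N-p$ is one of finitely many positions, and $p\to\infty$ as $N\to\infty$. Since $I(R)$ and $J(R)$ share more than $p/3$ positions, $N\in J(R)$. With $\ell=\lfloor p/3\rfloor$, the interval $J(R)$ contains $[N..N+\ell]$ or $[N-\ell..N]$.

In the first case $z[N'..N'+\ell]$ is a prefix of $y$. This is impossible for large $N$, because $y$ is not a suffix of $z$. In the second case $z[N-\ell..N-1]=z[N'-\ell..N'-1]$. If this held for all large candidates, then arbitrarily large pairs of candidates at bounded distance would share the same $N'$. Then $z$ would have arbitrarily long factors with a bounded period, which is a contradiction.
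\end{proof}

The next proposition joins two words along their exit words.
\begin{proposition}\label{join}
Let $z_1=Z_1y_1$ and $z_2=y_2^RZ_2$ be $\alpha$-power free words with finitely many markers. Here $y_1,y_2$ are exit words of the same system, $Z_1$ is finite or left infinite, and $Z_2$ is finite or right infinite. Suppose that $z_1$ and $z_2$ have no common infinite suffix and no common infinite prefix. Then for every large $L$ there is a word $w$ such that $Z_1wZ_2$ is $\alpha$-power free, $w$ begins with $y_1[0..L]$, and $w^R$ begins with $y_2[0..L]$.
\end{proposition}
\begin{proof}
Write $y_1=h_1s_1$ and $y_2=h_2s_2$ as in the definition. By uniform recurrence and closure under reversal, there is $S\in\T$ with $|S|>2L+2$ such that $S$ begins with $s_1[0..L]$ and $S^R$ begins with $s_2[0..L]$. Let $w=h_1Sh_2^R$ and $Z=Z_1wZ_2$. The markers of $Z$ form two groups, each within a bounded distance of one end of $S$. Here and below ``bounded'' means independently of $L$ and $S$.

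Let $R=[i..j]$ be a shortest violation in $Z$, with period $p$. It does not lie in $S$, nor in the part where $Z$ agrees with $z_1$, nor in the part where $Z$ agrees with $z_2$. So $|R|>L$, and $p\to\infty$ as $L\to\infty$.

First, $I(R)$ contains no marker. Otherwise there are markers at some position $c\in I(R)$ in the left group and at $c+p$ in the right group. Let $\ell=\min\{\lfloor p/3\rfloor,\lfloor L/2\rfloor\}$. The interval $I(R)$ contains $[c..c+\ell]$ or $[c-\ell..c]$. So $z_1$ and $z_2$ agree for $\ell$ letters to the right, or to the left, of a pair of their markers. There are finitely many such pairs, so the hypothesis bounds $\ell$. This is a contradiction.

Let $N$ be the first position of $w$. If $i<N$, then $j>N+L$ and Lemma \ref{copy} applies. Its exceptional cases have bounded $p$, so there is a marker at $N-p$. This is impossible for large $p$. By symmetry, $R$ lies inside $w$.

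The words $h_1S$ and $Sh_2^R$ are $\alpha$-power free by Lemma \ref{exit}. So $R$ contains $S$ and the last letter of $h_1$. Then $I(R)$ contains the occurrence of $D_M$ that starts with this letter, where $M$ is the marker of $y_1$. Since $p\leq|w|/2$, the shift of this occurrence by $p$ lies in $S$. This contradicts $D_M\notin\T$.
\end{proof}

It remains to treat the binary languages of polynomial growth. It is remarked in \cite{PS} that most results on overlap free words extend to them. We include a proof of the result that we need. It uses the following theorem \cite{KS,RSS}: every right infinite binary $\frac73$-power free word equals $x\mu(y)$, where $x$ is empty or one of $0,1,00,11$, and $y$ is $\frac73$-power free.

\begin{lemma}\label{small}
If $2^+\leq\alpha\leq\frac73$, then $\pfl_{2,\alpha}$ has the transition property.
\end{lemma}
\begin{proof}
We first note that for odd $q$,
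\begin{equation}\label{eq:tm}
\mbox{a factor of $\tm$ with period $2^mq$ has length at most $2^m(q+3)$.}
\end{equation}
Indeed, each of the blocks $\mu^m(0)$, $\mu^m(1)$ is determined by its letter at any one position. A longer factor would therefore give two occurrences in $\tm$ of a word of length $4$ at distance $q$. In particular $\tm$ has no square prefix, since $q\leq3$ would make $00$ or $011011$ a prefix of $\tm$.

Let $u$ be a prefix of a right infinite $\alpha$-power free word. By the quoted theorem, for every $d$ this word is $U_d\mu^d(y_d)$ with $|U_d|<2^{d+1}$. Up to complement, $y_d$ begins with $0011$, with $01100$, or with one of
\[01101,\qquad0010,\qquad0101,\qquad01001.\]
If $y_d$ begins with $0011$, then $y_{d+1}$ begins with $01$. If $y_d$ begins with $01100$, then $y_{d+1}$ begins with $010$. So we can fix $d$ with $2^d\geq|u|$ such that $y_d$ begins with one of the four displayed words, up to complement. Let $c\in\{4,5\}$ be the length of that word. It is also a prefix of
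\[y'=\tm,\qquad\bar\tm[1..\infty],\qquad\bar\tm[2..\infty],\qquad\tm[3..\infty],\]
respectively. We claim that $U_d\mu^d(y')$ is $\alpha$-power free.

A violation with period $p=2^mq$, $q$ odd, starts in $U_d$ and covers a prefix of $\mu^d(y')$ of some length $\lambda$. We have
\[\lambda>c2^d,\qquad\lambda>2p-2^{d+1},\qquad\lambda\leq2^m(q+3).\]
Hence $q<3+2^{d+1-m}$. If $m<d$, then $q\leq1+2^{d+1-m}$ because $q$ is odd, and so $\lambda\leq2^{d+2}$. This is a contradiction. So $m\geq d$, and $y'$ has a prefix with period $r=p/2^d$ and length at least $\max\{c+1,2r-1\}$.

If $m\geq d+2$, then $4$ divides $r$. Completing this prefix to whole blocks $\mu^2(0)$, $\mu^2(1)$ gives a square prefix of $\tm$ or $\bar\tm$, which is impossible. Otherwise $r\in\{1,2,3,6\}$. For the four words $y'$, the longest prefixes with these periods have lengths
\[(1,2,5,10),\qquad(2,2,4,9),\qquad(1,4,3,8),\qquad(1,3,5,7).\]
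All of them are too short, and the claim follows.

Thus a right extendable word $u$ is a prefix of an $\alpha$-power free word $U\,T[s..\infty]$ with $T\in\{\tm,\bar\tm\}$. Likewise a left extendable word $v$ is a suffix of an $\alpha$-power free word $(T'[s'..\infty])^R\,V$ with $T'\in\{\tm,\bar\tm\}$. For every large $d$ of a suitable parity, the prefix $W$ of $T$ of length $2^d$ is the reversal of a prefix of $T'$. Let $S$ be $W$ without its first $s$ and last $s'$ letters.

The words $US$ and $SV$ are $\alpha$-power free, so a violation in $USV$ contains $S$. Its period $p$ satisfies $2p-|UV|\leq|S|\leq2p$. For large $d$, \eqref{eq:tm} shows that the odd part of $p$ is $1$ or $3$, and hence $p=2^{d-1}$. But the two halves of $W$ differ in every position. So $USV$ is $\alpha$-power free.
\end{proof}

We can now treat all exponents $\alpha\geq2$.
\begin{proposition}\label{large}
If $\alpha\geq2$ and $k\geq2$, then $\pfl_{k,\alpha}$ has the transition property and the Restivo--Salemi property.
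\end{proposition}
\begin{proof}
The language $\pfl_{2,2}$ is finite. For $k=2$ and $2^+\leq\alpha\leq\frac73$, the transition property is Lemma \ref{small}. The extendable words are the factors of $\tm$ \cite{SS}, so the Restivo--Salemi property follows from the recurrence of $\tm$.

In the other cases we choose $\alpha$-power free words $z_1,z_2$. For the transition property, $z_1$ is right infinite with prefix $u$ and $z_2$ is left infinite with suffix $v$. For the Restivo--Salemi property, they are bi-infinite and contain $u$ and $v$, respectively.

If $k\geq3$, we first arrange that the marker of a single system occurs infinitely often on the right in $z_1$ and on the left in $z_2$.
\begin{itemize}
\item Let $(k,\alpha)\neq(3,2)$. Some letters $x_1,x_2$ recur on these two sides. Choose a letter $x\notin\{x_1,x_2\}$. Apply Proposition \ref{cut} to $z_1$ and $z_2^R$, using systems (A) with markers $x_1$ and $x_2$ whose languages $\T$ contain $x$. Afterwards $x$ recurs on both sides.
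\item Let $(k,\alpha)=(3,2)$. Every square free word of length $6$ contains a palindrome of length $3$. So Proposition \ref{cut} applies to $z_1$ and $z_2^R$ with systems (B) whose markers recur on these two sides. Afterwards four of the six palindromes recur on each side, so one of them recurs on both.
\end{itemize}
We use the system of this common marker. If $k=2$, we use system (C).

Each marker has uncountably many exit words, and only countably many words share an infinite suffix with a given word. So we can choose all exit words below so that none shares an infinite suffix with another one, or with $z_1$, $z_2$, $z_1^R$ or $z_2^R$. Apply Proposition \ref{cut} to $z_1$ and $z_2^R$. If the right side of either word stays unchanged, which happens only for $k=2$, apply Lemma \ref{insert} beyond the occurrence of $u$ or $v^R$. The new words $z_1,z_2$ satisfy the hypotheses of Proposition \ref{join}. For large $L$ it gives the required finite or bi-infinite word.
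\end{proof}

\section{Power Free Languages with $\alpha<2$}
In this section $\alpha<2$, $n=n(\alpha)$ and $k\geq n+12$. We have $e(p)=1$ exactly for $p\leq n$. The formula for $e$ also gives
\begin{equation}\label{eq:e}
e(p'-p)\leq e(p')-e(p)+1\qquad\mbox{for }p<p'.
\end{equation}

\begin{definition}
For $w\in\pfl_{k,\alpha}$, let $\ell_p(w)$ be the length of the longest suffix of $w$ that also occurs $p$ positions earlier. For $d\geq1$, let $b_d(w)$ be the number of $p$ with $\ell_p(w)\geq1$ and $e(p)-\ell_p(w)=d$. We call $w$ \emph{good} if $b_d(w)\leq7\cdot3^{d-1}$ for all $d\geq1$.
\end{definition}
Informally, $b_d(w)$ counts the violations that have begun in $w$ and lack $d$ letters. The next lemma shows that good prefixes are easy to find.

\begin{lemma}\label{good}
There is $N_0$ with the following property. If $N\geq N_0$, $w\in\pfl_{k,\alpha}$ and $|w|\leq N^2$, then among any $N$ prefixes of $w$ of consecutive lengths there is a good one.
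\end{lemma}
\begin{proof}
Fix $d$. Consider the pairs $(i,p)$ such that $p$ is counted by $b_d$ for the prefix of length $i$. To such a pair attach the real interval $(i-s,i]$, where $s=e(p)-d$.

Take two different pairs $(i,p)$, $(i',p')$ whose intervals have lengths $s,s'\in[S,2S)$. We claim that their midpoints are at least $S/2$ apart. Otherwise the intervals share more than
\[\min\{s,s',(s+s'-S)/2\}-1\]
positions, and more than $|s-s'|$ positions: indeed $\min\{s,s'\}>|s-s'|$, and $(s+s'-S)/2\geq|s-s'|$ is strictly exceeded by the overlap when neither interval contains the other.

If $p=p'$, then $s=s'$, and the later prefix would have $\ell_p>s$. If $p\neq p'$, then the shared factor occurs both $p$ and $p'$ positions earlier. By \eqref{eq:e} its length is at least $e(|p-p'|)$, which gives a violation in $w$. The claim follows.

So the $N$ prefixes give at most $2N/S+2$ pairs for each $S$. Summing over the powers of two $S\leq N^2$, we find that the average of $b_d$ over these prefixes is at most $4+o(1)$, uniformly in $d$. Thus the average of $\sum_d3^{-d}b_d$ is at most $2+o(1)$. For large $N$ this sum is at most $\frac73$ for some prefix, and that prefix is good.
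\end{proof}

Two words are \emph{isomorphic} if a permutation of $\Sigma_k$ maps one to the other. The next lemma extends a good word while restricting each new letter to a list. The counting follows \cite{Ro}.

\begin{lemma}\label{count}
Let $m$ be sufficiently large in terms of $k$. Let $w$ be good with $|w|\leq m$, let $T\leq m^2$, and let $r$ be a word with $|r|\leq m^2$. A word $x$ of length $T$ is to be built letter by letter. Whenever the part $x'$ built so far has $wx'\in\pfl_{k,\alpha}$, we are given a list for the next letter, which may depend on $x'$. Suppose that the list contains none of the last $n$ letters of $wx'$, and that it has at least $12$ letters if $|x'|<m$ and at least $4$ letters otherwise. Then $x$ can be built so that
\begin{enumerate}
\item[(i)] $wx\in\pfl_{k,\alpha}$, and
\item[(ii)] no factor of $x$ of length $m$ is isomorphic to a factor of $r$, or to a factor of $x$ at another position.
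\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_j$ be the number of words of length $j$ that follow the lists and satisfy (i) and (ii). Let $S_j=C_1+\dots+C_j$, so that $C_0=1$ and $S_0=0$. We prove by induction that $C_{j+1}\geq3C_j$ for $j<m$, and that $C_{j+1}\geq2C_j$ and $S_j\leq(2-1/j)C_j$ for $j\geq m$.

We count the failures among the words $xa$, where $x$ is counted by $C_j$ and $a$ is in its list. If (i) fails, then $wxa$ ends with a violation with some period $p$, and $e(p)\geq2$ by the condition on the lists.
\begin{itemize}
\item Suppose that $e(p)=c\leq j+1$. Let $x'$ be the prefix of $xa$ of length $j+2-c$. Its last letter also occurs $p$ positions earlier in $wx'$. By \eqref{eq:e}, two periods with the same value of $e$ differ by at most $n$. Letters at such a distance are distinct, so $x'$ and $c$ determine $p$, and hence $xa$. There are at most $S_j$ such failures.
\item Suppose that $e(p)>j+1$. Then $\ell_p(w)=e(p)-j-1\geq1$, since $wx$ has no violation, and $p$ determines $xa$. There are at most $b_{j+1}(w)$ such failures.
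\item Suppose that (ii) fails. Then $xa$ is determined by its prefix of length $j+1-m$, a permutation, and the position of the other factor. There are at most $2k!\,m^2C_{j+1-m}\leq2k!\,m^22^{1-m}C_j\leq C_j/(2m^4)$ such failures.
\end{itemize}
For $j<m$ we have $S_j\leq\frac32C_j$ and $b_{j+1}(w)\leq7\cdot3^j\leq7C_j$. Hence
\[C_{j+1}\geq\left(12-\tfrac32-7-\tfrac12\right)C_j=3C_j.\]
In particular $S_m\leq\frac32C_m$.

For $m\leq j<T$ we have $b_{j+1}(w)\leq|w|\leq C_j/(2m^4)$ and $m^{-4}\leq j^{-2}$. Hence
\[C_{j+1}\geq4C_j-S_j-j^{-2}C_j\geq\frac{(2j-1)(j+1)}{j^2}\,C_j\geq2C_j.\]
It follows that $S_j\leq\frac{2j-1}{j}C_j\leq\frac j{j+1}C_{j+1}$, and so $S_{j+1}\leq(2-\frac1{j+1})C_{j+1}$. Thus $C_T>0$.
\end{proof}

In particular, every good word is right extendable. The next proposition joins two good words by a word of linear length.
\begin{proposition}\label{bridge}
There is a constant $C=C(k,\alpha)$ such that for all good words $w,w'$ there is a word $y$ with $|y|\leq C(|w|+|w'|+1)$ and $wy(w')^R\in\pfl_{k,\alpha}$.
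\end{proposition}
\begin{proof}
Fix transpositions $\tau_1,\dots,\tau_t$ of $\Sigma_k$ such that every permutation has the form $\tau_1^{\varepsilon_1}\cdots\tau_t^{\varepsilon_t}$ with $\varepsilon_i\in\{0,1\}$. For example, repeat the list of all transpositions $k$ times. Let $m$ be the maximum of $|w|+|w'|$ and a large constant depending on $k$ and $\alpha$. Let $H$ be the least multiple of $3$ with $H\geq(4t+13)m\alpha/(\alpha-1)$. Then $H>n$ and $(t+2)H\leq m^2$. Let $h=\lfloor n/3\rfloor+4$.

We use Lemma \ref{count}, with $r$ empty, to extend $w$ by a word $x=x_0x_1\cdots x_{t+1}$ made of blocks of length $H$. The positions of $x$ are numbered from $1$. The last $n$ letters are always removed from the lists, and otherwise the lists are as follows.
\begin{itemize}
\item In $x_0$ all letters are allowed. At least $12$ remain.
\item In $x_i$, for $1\leq i\leq t$, the two letters moved by $\tau_i$ are not allowed. At least $10$ remain.
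\item Just before $x_{t+1}$ we choose disjoint sets $\Gamma_0,\Gamma_1,\Gamma_2$ of $h$ letters each, such that each of the last $n$ letters lies in the set indexed by its position modulo $3$. This is possible, as these letters are distinct and $3h\leq k$. At position $j$ in $x_{t+1}$ only $\Gamma_{j\bmod3}$ is allowed. Exactly $h-\lfloor n/3\rfloor=4$ letters remain.
\end{itemize}
In the same way, with $r=x^R$, we extend $w'$ by a word $x'$, with sets $\Gamma'_0,\Gamma'_1,\Gamma'_2$.

Rank the letters of each $\Gamma_i$ from $1$ to $h$. Those among the last $n$ letters of $x$ come first, starting with the most recent. Rank each $\Gamma'_i$ likewise, using $x'$. Let $\pi$ be a permutation that sends the letter of rank $c$ in $\Gamma_i$ to the letter of rank $h+1-c$ in $\Gamma'_i$, for all $i$ and $c$. Write $\pi=\tau_1^{\varepsilon_1}\cdots\tau_t^{\varepsilon_t}$ and $\sigma_i=\tau_1^{\varepsilon_1}\cdots\tau_i^{\varepsilon_i}$. Put
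\[\tilde x=x_0\,x_1\,\sigma_1(x_2)\cdots\sigma_t(x_{t+1}),\qquad W=w\,\tilde x\,(x')^R(w')^R.\]
We show that $W$ has no violation $R$. Let $p$ be the period of $R$.

\emph{Suppose that $|R|>H$.} Then $e(p)\geq|R|(\alpha-1)/\alpha>(4t+13)m$. The word $W$ consists of $w$, $(w')^R$ and $2t+4$ blocks, so it has $2t+5$ inner boundaries. Cut the word carried by $I(R)$ and $J(R)$ wherever either copy crosses a boundary. This gives at most $4t+11$ pieces. Those with a copy in $w$ or $(w')^R$ have total length at most $2m$. So some piece of length at least $m$ has both copies inside blocks. Each block is isomorphic to the corresponding factor of $x$ or $(x')^R$. This contradicts (ii) for $x$ or for $x'$.

\emph{Suppose that $|R|\leq H$.} Since $\tau_i$ fixes $x_i$, any two consecutive blocks of $\tilde x$ form the image of two consecutive blocks of $x$ under one permutation. So $R$ does not lie in $w\tilde x$. It does not lie in $(w'x')^R$ either. Hence $R$ crosses the middle boundary and lies in the two middle blocks.

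Let $e(p)=1$. Then the $s$-th last letter of $\tilde x$ equals the $s'$-th last letter of $x'$, where $s+s'-1=p\leq n$. The corresponding letters of $x$ and $x'$ have ranks $c$ and $h+1-c$ for some $c$. So $s\geq3c-2$ and $s'\geq3(h+1-c)-2$. This gives $p\geq3h-2>n$, which is a contradiction.

Let $e(p)\geq2$. Give the letters of $\Gamma'_i$ the colour $i\in\mathbb Z/3\mathbb Z$. In the two middle blocks, the colours of adjacent letters differ by $+1$ to the left of the middle boundary, by $0$ across it, and by $-1$ to the right of it. The intervals $I(R)$ and $J(R)$ have the same nonempty sequence of differences. So neither crosses the boundary, and they lie on the same side of it. Then $R$ does not cross it, which is a contradiction.
\end{proof}

The next lemma shows that long enough margins make a word extendable.
\begin{lemma}\label{margin}
Let $N\geq N_0$, $|x|=|y|=N$ and $|u|+3N\leq N^2$. If $xuy\in\pfl_{k,\alpha}$, then $u$ is extendable.
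\end{lemma}
\begin{proof}
By Lemma \ref{good}, some prefix of $xuy$ ending in $y$ is good, and hence right extendable. So $xuy'\in\pfl_{k,\alpha}$ for some $y'$ of length $2N$. The same argument applied to $(xuy')^R$ gives $x'uy'\in\pfl_{k,\alpha}$ with $|x'|=2N$. Now the hypotheses hold with $2N$ in place of $N$. The lemma follows by induction and K\"onig's lemma.
\end{proof}

\section{Transition Words}
The main theorem collects the results of the two preceding sections.
\begin{theorem}\label{main}
If $(k,\alpha)\in\Omega$, then $\pfl_{k,\alpha}$ has the transition property and the Restivo--Salemi property.
\end{theorem}
\begin{proof}
For $\alpha\geq2$ this is Proposition \ref{large}, so let $\alpha<2$. Let $u$ be right extendable and $v$ left extendable, and let $N=\max\{N_0,|u|,|v|\}$. By Lemma \ref{good}, $u$ and $v^R$ are prefixes of good words of length at most $2N$. Proposition \ref{bridge} gives $uwv\in\pfl_{k,\alpha}$ with $|w|=O(N)$. This proves the transition property.

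Now let $u$ and $v$ be extendable, and let $N$ be large. There are words $x,y$ of length $N$ such that $xu$ is right extendable and $vy$ is left extendable. By the first part, $xuwvy\in\pfl_{k,\alpha}$ for some $w$ with $|w|=O(N)$. For large $N$ we have $|uwv|+3N\leq N^2$, so $uwv$ is extendable by Lemma \ref{margin}.
\end{proof}

As in \cite{PS}, the transition property solves Problems 4 and 5.
\begin{corollary}
Let $(k,\alpha)\in\Omega$, where $\alpha$ is a rational number or a rational number with $+$. There is an algorithm that decides, for given $u,v\in\pfl_{k,\alpha}$, whether a transition word exists, and finds one if it does. In particular this holds for ternary square free words.
\end{corollary}
\begin{proof}
For $L=0,1,2,\dots$ test all words $w$ of length $L$, and stop if $uwv\in\pfl_{k,\alpha}$. Stop with a negative answer if no $uw$, or no $wv$, with $|w|=L$ is in $\pfl_{k,\alpha}$. If $u$ is right extendable and $v$ is left extendable, then the first event occurs by Theorem \ref{main}. Otherwise the search stops by K\"onig's lemma.
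\end{proof}

\end{document}
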